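\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\Rwin}{R_{\mathrm{win}}}
\newcommand{\Lwin}{L_{\mathrm{win}}}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\title{Uniformising Monadic Relations on Almost All Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Rabin's uniformisation problem asks whether every relation on labelled infinite binary trees that is definable in monadic second-order logic contains a definable function with the same domain. Gurevich and Shelah gave a counterexample, which disappears as soon as a set of inputs of probability zero may be ignored. We settle the problem modulo negligible sets of inputs. We exhibit a regular relation whose domain has probability one, such that every regular subrelation has, on almost every input, either no output or continuum many. Consequently, there is a regular tree language of probability one all of whose unambiguous, and even countably ambiguous, sublanguages have probability zero. For Baire category we obtain the opposite answer: every regular relation has a regular uniformiser outside a meagre set.
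\end{abstract}

\section{Introduction}\label{sec:intro}

Consider two players, Eve and Adam, who push a token down the infinite binary tree. Each node carries one of three labels, drawn independently:
\begin{equation}\label{eq:game}
\begin{array}{lll}
\wedge\quad & \text{with probability } 1/2:\quad & \text{Adam moves the token to a child;}\\
\vee & \text{with probability } 1/4: & \text{Eve moves the token to a child;}\\
\top & \text{with probability } 1/4: & \text{the play ends and Eve wins.}
\end{array}
\end{equation}
Adam wins the infinite plays, and both players see the whole tree. Figure~\ref{fig:game} shows an instance. A short calculation shows that, with probability one, Eve can win from every node. It suffices that she always moves to a child from which she can win soonest. This, however, requires her to compare two unbounded numbers. Is there also a winning strategy that a formula of monadic second-order logic (MSO) can describe?

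\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
 \node (r) at (0,0) {$\wedge$};
 \node (a) at (-2.4,-1) {$\wedge$};
 \node (b) at (2.4,-1) {$\vee$};
 \node (aa) at (-3.8,-2) {$\top$};
 \node (ab) at (-1,-2) {$\vee$};
 \node (ba) at (1.4,-2) {$\wedge$};
 \node (bb) at (3.4,-2) {$\top$};
 \node (aba) at (-1.7,-3) {$\top$};
 \node (abb) at (-0.3,-3) {$\wedge$};
 \draw[very thick] (r)--(a) (r)--(b) (a)--(aa) (a)--(ab) (ab)--(aba) (b)--(bb);
 \draw[dashed] (ab)--(abb) (b)--(ba);
\end{tikzpicture}
\caption{The top of a game tree. The solid edges are the plays of a strategy that wins from the root.}\label{fig:game}
\end{figure}

This question is an instance of the \emph{uniformisation problem}: given an MSO-definable relation between inputs and outputs, find an MSO-definable function that picks an output for every input that has one. On infinite words such a function always exists~\cite{Siefkes75}. Rabin asked whether the same holds on the infinite binary tree. Gurevich and Shelah~\cite{GS83} showed that it does not, because no formula chooses an element from every nonempty set of nodes. A related obstacle is that some regular tree languages have no unambiguous automaton~\cite{CLNW10}.

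These theorems say that every candidate formula or automaton fails on \emph{some} tree. For the analysis of random trees it matters whether it fails with \emph{positive probability}. As far as we know, this question has not been answered, and the standard counterexamples do not decide it:
\begin{itemize}
\item[(i)] A random set of nodes almost surely meets the leftmost branch, so one can choose its first element there. More generally, choice from any definable set of nodes is definable almost surely (Proposition~\ref{prop:choice}).
\item[(ii)] The inherently ambiguous languages ``some node is labelled~$a$''~\cite{CLNW10} and ``every $a$-node has a proper descendant labelled~$a$''~\cite{RT21} both contain a deterministic language of probability one. It consists of the trees in which the leftmost branch below each node has infinitely many~$a$'s.
\end{itemize}

We show that uniformisation nevertheless fails almost everywhere. In the game~\eqref{eq:game}, any MSO-definable strategy wins from all nodes with probability~$0$. Allowing the formula to propose countably many strategies, all of them winning, does not help (Theorem~\ref{thm:main}). It follows that an automaton which accepts only trees won by Eve from all nodes has continuum many accepting runs on almost every tree that it accepts (Theorem~\ref{thm:ambiguity}). The particular numbers in~\eqref{eq:game} are not essential: a single relation over two letters has the property of Theorem~\ref{thm:main}(a) for every nontrivial bias of the coin (Proposition~\ref{prop:coins}).

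The proof has three steps.
(1)~A definable strategy sees each of the two subtrees below the token only through one of finitely many types.
(2)~The region in which Adam moves without interruption is a critical branching process. It is almost surely finite, but in expectation it ends in infinitely many nodes where Eve must choose between two subtrees of the same prescribed type.
(3)~At such nodes her choice carries no information, and for suitable types they form a supercritical branching process. When this process survives, Adam has an infinite play.
The argument does not use the theorem of Gurevich and Shelah. It needs only that types are finite in number, compositional and measurable, so it also applies beyond MSO.

In Section~\ref{sec:generic} we turn to the other classical notion of negligibility, and find the opposite behaviour. Every MSO-definable relation has an MSO-definable uniformiser outside a meagre set (Theorem~\ref{thm:generic}).

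\vspace{2mm}
\noindent\emph{Related work.}
Carayol and L\"oding~\cite{CL07} gave an automata-theoretic proof of the theorem of~\cite{GS83}, which also covers formulae with parameters. The closest results to ours are those of Rabinovich~\cite{Rab22}, who found a regular relation such that every regular subrelation with the same domain has at least one uncountable section, and of Rabinovich and Tiferet~\cite{RT21}, who found regular languages with no countably ambiguous automaton. We strengthen both: we drop the requirement that the whole domain be covered, and we replace one bad tree by almost all trees.

Regular tree languages are measurable~\cite{GMMS17}, and their probabilities are computable~\cite{NPS23}. They can be comeagre and null at the same time~\cite{MM15}; see~\cite{MSM18} for more on category. Games on random trees are studied, e.g., in~\cite{HM21}. We use two known probabilistic techniques. Compositional types turn a random tree into a multitype branching process, as in~\cite{JPS20}. An embedded supercritical process yields an infinite branch of a prescribed kind, as in the analysis of deterministic parity automata in~\cite{CDK12}.

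\vspace{2mm}
\noindent\emph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:random} treats probability and Section~\ref{sec:generic} treats category. Section~\ref{sec:concl} lists open questions. The appendix contains all proofs that are not given in the main text.

\section{Preliminaries}\label{sec:prelim}

The set of \emph{nodes} is $V=\{0,1\}^*$, with root~$\varepsilon$. A \emph{tree} over a finite alphabet~$\Sigma$ is a map $t:V\to\Sigma$, and $T_\Sigma$ is the set of all such trees. The subtree $t_v$ is given by $t_v(w)=t(vw)$. We write $a(t_0,t_1)$ for the tree with root label~$a$ and immediate subtrees $t_0,t_1$. A pair $(t,x)\in T_\Sigma\times T_\Gamma$ is identified with a tree over $\Sigma\times\Gamma$.

A probability distribution on~$\Sigma$ induces a product measure on~$T_\Sigma$, whose completion we denote by~$\Pr$. The terms ``Borel'' and ``meagre'' refer to the product topology.

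\begin{definition}[Uniformiser]
For $R\subseteq T_\Sigma\times T_\Gamma$ let $R(t)=\{x\mid (t,x)\in R\}$ and $\dom R=\{t\mid R(t)\neq\emptyset\}$. A \emph{partial uniformiser} of~$R$ is a relation $F\subseteq R$ with $|F(t)|\le1$ for all~$t$. It is an \emph{almost-sure uniformiser} if $\dom R\setminus\dom F$ has probability~$0$, and a \emph{generic uniformiser} if this set is meagre.
\end{definition}

A \emph{parity automaton} $\A=(Q,\Sigma,q_I,\delta,c)$ has a finite set of states~$Q$, an initial state~$q_I$, transitions $\delta\subseteq Q\times\Sigma\times Q\times Q$, and colours $c:Q\to\{1,2,\ldots\}$. A \emph{run} on~$t$ assigns to each node~$v$ a transition of the form $(q_v,t(v),q_{v0},q_{v1})$. It is \emph{accepting} if on each branch the largest colour seen infinitely often is even. Let $L_q$ be the set of trees that have an accepting run with $q_\varepsilon=q$, and let $L(\A)=L_{q_I}$. Sets of the form $L(\A)$ are \emph{regular}. A \emph{B\"uchi automaton} uses only the colours $1$ and~$2$. If $\A$ reads $\Sigma\times\Gamma$, we also call a run on $(t,x)$ a run on~$t$ with \emph{output}~$x$.

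We use the following results without further mention.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(a)] A set of trees is regular if and only if it is MSO-definable~\cite{Rabin69}.
\item[(b)] In a finite parity game every position is won by one of the players, and each player has a single positional strategy that wins from all of that player's winning positions~\cite{EJ91}.
\item[(c)] Regular sets~\cite{GMMS17} and projections of Borel sets~\cite{Kechris95} are measurable with respect to the completion of every Borel probability measure.
\end{enumerate}
\end{proposition}

\begin{definition}[Compositional map]
A map $h:T_\Sigma\to H$ into a finite set is \emph{compositional} if there are functions $h_a:H\times H\to H$, for $a\in\Sigma$, such that $h(a(t_0,t_1))=h_a(h(t_0),h(t_1))$ for all $t_0,t_1$. Its \emph{classes} are the sets $h^{-1}(q)$. It \emph{recognises} every union of classes.
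\end{definition}

Replacing one subtree by another of the same value does not change the value of a tree. For regular sets one can perform infinitely many replacements at once.

\begin{proposition}\label{prop:replace}
For a parity automaton~$\A$, the map $h^\A(t)=\{q\mid t\in L_q\}$ is compositional, has regular classes and recognises $L(\A)$. Membership in $L(\A)$ is preserved if the subtrees at the nodes of any antichain are replaced by subtrees of the same respective values.
\end{proposition}
\begin{proof}
The first sentence holds because acceptance does not depend on the colour at the root. For the second, keep an accepting run outside the replaced subtrees, and continue it in each new subtree by an accepting run from the state at its root. Every branch either keeps its old colours or ends in one of these runs.
\qed
\end{proof}

A \emph{block}~$B$ is a $\Sigma$-labelling of a finite, possibly empty, prefix-closed set of nodes. Its \emph{holes} are the minimal nodes outside this set. We write $B\subseteq B'$, and say that $B'$ \emph{extends}~$B$, if the block or tree~$B'$ agrees with~$B$ on all nodes of~$B$. The block~$B$ \emph{occurs} at~$v$ in~$t$ if $B\subseteq t_v$. Runs on blocks are defined like runs on trees; they also assign states to the holes.

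Two finite sets of nodes, or two runs on the same block, can be compared at the lexicographically first node where they differ, using a fixed order on transitions. This gives MSO-definable linear orders, and the word \emph{least} applied to blocks and runs refers to them.

\section{Random Trees}\label{sec:random}

In Sections \ref{sub:main} and~\ref{sub:ambiguity} we allow several letters of each of the three kinds in~\eqref{eq:game}. So $\Sigma$ is any finite alphabet with a distribution and a partition into $\wedge$-letters, $\vee$-letters and $\top$-letters, of total probabilities $1/2$, $1/4$ and~$1/4$.

A \emph{strategy} is a tree $x\in T_{\{0,1\}}$. A \emph{play} of~$x$ in~$t$ from~$v$ is a downward path from~$v$ that continues from each $\wedge$-node to some child, continues from each $\vee$-node~$u$ to the child $u\,x(u)$, and ends if and when it meets a $\top$-node. The strategy \emph{wins from}~$v$ if all these plays are finite. Define
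\[
 \Rwin=\{(t,x)\mid x\text{ wins from every node of }t\},\qquad \Lwin=\dom\Rwin .
\]
A pair is in~$\Rwin$ exactly if every branch infinitely often meets a $\top$-node or leaves a $\vee$-node against the advice of~$x$. Hence $\Rwin$ is recognised by a deterministic B\"uchi automaton.

\begin{proposition}\label{prop:one}
We have $\Pr[\Lwin]=1$.
\end{proposition}
\begin{proof}
Let the \emph{rank} of~$t$ be the least~$n$ such that, for some strategy, all plays from the root have at most $n$ nodes, and $\infty$ if there is no such~$n$. Let $y_n$ be the probability that the rank exceeds~$n$. Then $y_0=1$ and
\[
 y_{n+1}=\tfrac12(2y_n-y_n^2)+\tfrac14y_n^2=y_n-\tfrac14y_n^2 ,
\]
so $y_n\to0$. Thus almost surely all subtrees have finite rank. Let $x$ always point to a child of minimal rank. The rank then strictly decreases along every play of~$x$.
\qed
\end{proof}

\subsection{The Uniformisation Problem}\label{sub:main}

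Our goal is Theorem~\ref{thm:main}. We first show that Eve cannot be sure to win if she sees the tree only through a compositional map (Lemma~\ref{lem:rule}). Then we show that a strategy which is the only one of its kind is subject to this restriction (Lemma~\ref{lem:two}).

Let $\tau$ be a compositional map on~$T_\Sigma$. The \emph{view} of a node~$v$ in~$t$ is the triple $(t(v),\tau(t_{v0}),\tau(t_{v1}))$. A \emph{$\tau$-rule} is a function~$g$ that maps a node~$v$, together with the sequence of views on the path from the root to~$v$ inclusive, to a direction in $\{0,1\}$. It yields a strategy $g(t)$ for each tree~$t$. A rule may use unbounded memory of the path so far.

\newcommand{\stmtrule}{Let $\tau$ be a compositional map on~$T_\Sigma$ with measurable classes. There are a value~$\sigma$ with $\Pr[\tau=\sigma]>0$ and a number $z<1$ such that every $\tau$-rule~$g$ satisfies
\[ \Pr[\,g(t)\text{ wins from the root}\mid\tau(t)=\sigma\,]\le z . \]}
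\begin{lemma}\label{lem:rule}
\stmtrule
\end{lemma}

\begin{example}
Suppose that Eve always moves left. Her probability of winning from the root is the least nonnegative solution of $z=\frac14+\frac14z+\frac12z^2$, which is~$\frac12$. She does better by letting $\tau(t)$ be the minimum of the rank of~$t$ and a constant~$k$, and moving to a child with the smaller value. On the tree of Figure~\ref{fig:game}, which has rank~$4$, this wins from the root as soon as $k\ge2$. By Lemma~\ref{lem:rule}, no value of~$k$ makes her win almost surely.
\end{example}

Let $F\subseteq\Rwin$ be recognised by a compositional map $h:T_{\Sigma\times\{0,1\}}\to H$. Call $q\in H$ \emph{useful} if $q=h(t_v,x_v)$ for some $(t,x)\in F$ and some node~$v$.

\begin{lemma}\label{lem:two}
Suppose that the classes of~$h$ are all regular or all Borel. There is a set $Z\subseteq T_\Sigma$ of positive probability such that for all $t\in Z$ and all useful~$q$ we have $|\{x\mid h(t,x)=q\}|\neq1$.
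\end{lemma}
\begin{proof}
Put $n_q(t)=\min(2,|\{x\mid h(t,x)=q\}|)$ and $\tau(t)=(n_q(t))_{q\in H}$. Splitting a strategy into its root and its two subtrees gives
\begin{equation}\label{eq:count}
 n_q(a(t_0,t_1))=\min\Big(2,\ \sum_{(d,q_0,q_1)\,:\ h_{(a,d)}(q_0,q_1)=q} n_{q_0}(t_0)\,n_{q_1}(t_1)\Big),
\end{equation}
so $\tau$ is compositional. The sets $\{t\mid n_q(t)\ge1\}$ and $\{t\mid n_q(t)\ge2\}$ are regular or are projections of Borel sets. Hence $\tau$ has measurable classes. Take $\sigma$ from Lemma~\ref{lem:rule} and let $Z=\tau^{-1}(\sigma)$.

Assume for a contradiction that $\sigma_q=1$ for a useful~$q$. For $t\in Z$ let $x^t$ be the unique strategy with $h(t,x^t)=q$. As $q$ is useful, we can substitute $(t,x^t)$ for a subtree of a member of~$F$ without leaving~$F$. Since $F\subseteq\Rwin$, the strategy $x^t$ wins from the root of~$t$, for every $t\in Z$.

Whenever the left-hand side of~\eqref{eq:count} is~$1$, exactly one triple $(d,q_0,q_1)$ contributes to the sum, and both its factors are~$1$. This triple is determined by~$q$ and the view of the root. Write $p_v=h(t_v,x^t_v)$, so that $p_\varepsilon=q$. By induction on~$|v|$ we get $n_{p_v}(t_v)=1$, and $(x^t(v),p_{v0},p_{v1})$ is determined by~$p_v$ and the view of~$v$. So there is a $\tau$-rule~$g$ with $g(t)=x^t$ for all $t\in Z$. It wins from the root on all of~$Z$, contradicting Lemma~\ref{lem:rule}.
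\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $F\subseteq\Rwin$.
\begin{enumerate}
\item[(a)] If $F$ is regular, then for almost every~$t$ the set $F(t)$ is empty or has cardinality~$2^{\aleph_0}$.
\item[(b)] If $F$ is recognised by a compositional map with Borel classes, then for almost every~$t$ the set $F(t)$ is empty or infinite.
\end{enumerate}
In particular, although $\dom\Rwin$ has probability~$1$, the domain of every regular partial uniformiser of~$\Rwin$ has probability~$0$.
\end{theorem}
\begin{proof}
In case~(a) let $h=h^\A$, where $L(\A)=F$. In case~(b) let $h$ be the given map. Take $Z$ from Lemma~\ref{lem:two}. The subtrees at the nodes $0^i1$, $i\ge0$, are independent. So almost surely the set $A=\{0^i1\mid t_{0^i1}\in Z\}$ is an infinite antichain.

Fix such a tree~$t$ and let $x\in F(t)$. For each $v\in A$ the value $h(t_v,x_v)$ is useful. Hence there is a strategy $y^v\ne x_v$ with $h(t_v,y^v)=h(t_v,x_v)$. Replacing $x_v$ by~$y^v$ for a single $v\in A$ gives a member of $F(t)$, and different nodes give different members. This proves~(b). In case~(a), Proposition~\ref{prop:replace} allows us to make the replacements on an arbitrary subset of~$A$, which gives $2^{\aleph_0}$ members.
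\qed
\end{proof}

Part~(b) applies, for instance, to weak MSO with the unbounding quantifier. Its logical types are compositional~\cite{Parys18}, and their classes are Borel because all quantifiers range over countable sets.

\subsection{The Ambiguity Problem}\label{sub:ambiguity}

An automaton that accepts only trees from~$\Lwin$ need not guess a strategy explicitly. The next lemma shows that one can still read a strategy off each accepting run. Its proof follows the use of positional determinacy in~\cite{CLNW10}.

\newcommand{\stmtextract}{Let $\A$ be a parity automaton with transitions~$\delta$ and $L(\A)\subseteq\Lwin$. There is a map $d:\delta\to\{0,1\}$ such that $(t,d\circ\rho)\in\Rwin$ for every accepting run~$\rho$ of~$\A$ from~$q_I$ on any tree~$t$.}
\begin{lemma}\label{lem:extract}
\stmtextract
\end{lemma}

An automaton is \emph{unambiguous} (resp.\ \emph{countably ambiguous}) if it has at most one (resp.\ at most countably many) accepting runs from~$q_I$ on each tree.

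\begin{theorem}\label{thm:ambiguity}
Every parity automaton~$\A$ with $L(\A)\subseteq\Lwin$ has $2^{\aleph_0}$ accepting runs from~$q_I$ on almost every tree of $L(\A)$. In particular, if $\A$ is countably ambiguous, then $\Pr[L(\A)]=0$.
\end{theorem}
\begin{proof}
The pairs $(t,d\circ\rho)$ from Lemma~\ref{lem:extract} form a regular relation $F\subseteq\Rwin$ with domain $L(\A)$. On each~$t$ there are at least $|F(t)|$ accepting runs from~$q_I$. Now apply Theorem~\ref{thm:main}(a).
\qed
\end{proof}

\subsubsection{Arbitrary Coins.}
Lemma~\ref{lem:rule} exploits that the $\wedge$-letters have probability exactly~$1/2$. A formula can produce this probability from any coin, by von Neumann's method~\cite{vN51}. Let $\Pr_p$ be the measure on $T_{\{0,1\}}$ under which each node is labelled~$1$ with probability~$p$.

\newcommand{\stmtcoins}{There is a regular relation $R^*\subseteq T_{\{0,1\}}\times T_{\{0,1\}}$ with the following properties for every $p\in(0,1)$. We have $\Pr_p[\dom R^*]=1$, and for every regular $F\subseteq R^*$ the set $F(t)$ is $\Pr_p$-almost surely empty or of cardinality~$2^{\aleph_0}$.}
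\begin{proposition}\label{prop:coins}
\stmtcoins
\end{proposition}

\subsection{Two Positive Cases}

The failure in Theorem~\ref{thm:main} differs from the classical one in two respects. Both statements below hold for any alphabet and any distribution on it. First, choosing a single node is never the obstacle.

\newcommand{\stmtchoice}{Let $R\subseteq T_\Sigma\times T_{\{0,1\}}$ be regular, and suppose that every output of~$R$ labels exactly one node by~$1$. Then $R$ has a regular almost-sure uniformiser.}
\begin{proposition}\label{prop:choice}
\stmtchoice
\end{proposition}

Second, parameters do not help to define a choice function on all sets~\cite{CL07}, but one parameter suffices to uniformise $\Rwin$ almost surely.

\newcommand{\stmtclock}{Let $R\subseteq T_\Sigma\times T_\Gamma$ be recognised by a B\"uchi automaton. There is a set $D\subseteq V$, which is a union of levels, such that $R$ has an almost-sure uniformiser that is MSO-definable with the parameter~$D$.}
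\begin{proposition}\label{prop:clock}
\stmtclock
\end{proposition}

\section{Generic Trees}\label{sec:generic}

We now construct generic uniformisers. Fix a parity automaton $\A$ over $\Sigma\times\Gamma$ that recognises a relation~$R$. We will cut a generic tree, in a definable way, into finite blocks that all look alike to~$\A$. A run can then be selected block by block.

The \emph{summary} of a run on a block is the set of pairs $(q,k)$, one for each hole~$w$, where $q$ is the state at~$w$ and $k$ is the largest colour at a proper ancestor of~$w$ (or~$0$ if there is none). The \emph{profile} $\prof(B)$ is the set of pairs $(q,S)$ such that some run on~$B$, with any output, starts in~$q$ and has summary~$S$. There are finitely many profiles.

Write $C[B_1,\ldots,B_m]$ for the block obtained by plugging $B_1,\ldots,B_m$ into the holes of~$C$, and $C[B]$ if all $B_i$ equal~$B$. The profile of $C[B_1,\ldots,B_m]$ depends only on~$C$ and the profiles of the~$B_i$.

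\newcommand{\stmtblocks}{There are nonempty blocks $P\subseteq U$ and a profile~$e$ such that for every block $C\supseteq P$ there is a block $B\supseteq C$ with $\prof(B)=e$ and $B[P]\subseteq C[U]$.}
\begin{lemma}\label{lem:blocks}
\stmtblocks
\end{lemma}

\begin{theorem}\label{thm:generic}
Every regular relation $R\subseteq T_\Sigma\times T_\Gamma$ has a regular generic uniformiser.
\end{theorem}
\begin{proof}
Take $P$, $U$ and~$e$ from Lemma~\ref{lem:blocks}. Let $G$ be the regular set of trees in which $U$ occurs at infinitely many nodes of every branch. For each~$n$, consider the trees that extend $C[U]$ for some block~$C$ containing all nodes of depth less than~$n$. They form a dense open set, and the intersection of these sets is contained in~$G$. So $G$ is comeagre.

\smallskip\noindent\emph{Cutting the tree.}
Let $t\in G$. For a node~$v$, let $C_v\subseteq t_v$ be the block whose holes are the minimal nodes of~$t_v$ that are not nodes of~$P$ and at which $U$ occurs. It is finite by K\H{o}nig's lemma, and $C_v[U]\subseteq t_v$. If $P$ occurs at~$v$, then $C_v\supseteq P$.

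The \emph{top block} is~$C_\varepsilon$. Since $P\subseteq U$, the block~$P$ occurs at all its holes. At each hole~$v$ of a block placed so far, we place the least block $B\supseteq C_v$ with $\prof(B)=e$ and $B[P]\subseteq C_v[U]$. There are finitely many candidates, and at least one by Lemma~\ref{lem:blocks}. Again $P$ occurs at all holes of~$B$, so the construction continues. It partitions~$t$ into the top block and nonempty blocks of profile~$e$.

\smallskip\noindent\emph{A finite game.}
Consider the following parity game on the states of~$\A$. In state~$q$, Eve picks $S$ with $(q,S)\in e$, and loses if there is none. Adam picks $(q',k)\in S$, the colour~$k$ is recorded, and the game continues in~$q'$. Eve wins an infinite play if the largest colour recorded infinitely often is even. Let $W$ be the set of states from which she wins, and let $q\mapsto S(q)$ be a positional strategy that wins from all of~$W$.

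Let $v$ be a hole of the top block, and suppose that $\A$ has an accepting run on~$t_v$ from~$q$. Then $q\in W$. Indeed, Eve can always play the summary of this run on the current block, and then pass to a hole that realises Adam's pair. The recorded colours are the maxima over consecutive nonempty segments of a branch of the run, so she wins.

\smallskip\noindent\emph{Selecting a run.}
Let $t\in G\cap\dom R$. By the last paragraph, some run on the top block starts in~$q_I$ and assigns states from~$W$ to all holes. Select the least such run. On every other block, once it is entered in a state $q\in W$, select the least run from~$q$ with summary $S(q)$. Such a run exists because the block has profile~$e$, and it again assigns states from~$W$ to the holes. Below the top block, each branch of the resulting run on~$t$ traces a play of Eve's winning strategy. So the run is accepting.

Let $F$ map each $t\in G\cap\dom R$ to the output of this run. Occurrences of $P$ and~$U$, summaries, profiles and least elements are all MSO-definable. The set of roots of the blocks is the smallest set that contains~$\varepsilon$ and is closed under passing to the holes of the block placed at a node. So it is definable as well, and $F$ is regular. Finally, $\dom R\setminus\dom F$ is disjoint from~$G$, hence meagre.
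\qed
\end{proof}

\begin{example}
For $\Rwin$ the construction is not even needed. In a generic tree every branch has infinitely many $\top$-nodes, so every strategy wins from every node. By Theorem~\ref{thm:main}, these trees have probability~$0$.
\end{example}

\section{Conclusions and Future Work}\label{sec:concl}

We have determined what remains of Rabin's uniformisation problem when a negligible set of inputs is ignored. For category, uniformisation is always possible. For probability, it can fail on every set of positive measure, already for a reachability game. Accordingly, regular tree languages cannot in general be approximated in probability from within by unambiguous ones. Three questions remain:
\begin{itemize}
\item Is it decidable whether a given regular relation has a regular almost-sure uniformiser?
\item Does Proposition~\ref{prop:clock} extend from B\"uchi automata to parity automata?
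\item Does every regular language differ by a null set from some unambiguous language, if the latter need not be a sublanguage?
\end{itemize}

\newpage
\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:rule}}

\begin{restated}{Lemma~\ref{lem:rule}}
\stmtrule
\end{restated}

\begin{proof}
Call $\tau(t_v)$ the \emph{type} of the node~$v$. Let $M$ be the set of types of positive probability. For $\sigma\in M$ write $\Pr_\sigma$ and $\E_\sigma$ for probability and expectation conditioned on $\tau(t)=\sigma$.

The \emph{crown} of~$t$ is the set of nodes all of whose proper ancestors are $\wedge$-nodes. An \emph{exit} is a node of the crown that is not a $\wedge$-node. In Figure~\ref{fig:game}, the crown is $\{\varepsilon,0,1,00,01\}$ and the exits are $1$, $00$ and~$01$. The probability~$r$ that the crown is finite satisfies $r=\frac12+\frac12r^2$, so $r=1$.

A \emph{$\sigma$-tie} is an exit that is a $\vee$-node and whose two children both have type~$\sigma$. Let $N_\sigma$ be the number of $\sigma$-ties. It is almost surely finite.

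\smallskip\noindent\emph{Step 1: choosing the types.}
For every $\sigma\in M$, summing over the nodes of each depth~$n$ gives
\[
 \E[N_\sigma]=\sum_{n\ge0}2^n\cdot2^{-n}\cdot\tfrac14\cdot\Pr[\tau=\sigma]^2=\infty .
\]
As $M$ is finite, there is a type $f(\sigma)\in M$ with $\E_{f(\sigma)}[N_\sigma]=\infty$. Let $S\subseteq M$ be a cycle of the map~$f$. For $\sigma\in S$ let $\sigma'$ be the element of~$S$ with $f(\sigma')=\sigma$. Then $\E_\sigma[N_{\sigma'}]=\infty$ for all $\sigma\in S$. By monotone convergence,
\[
 \frac{1-\E_\sigma[z^{N_{\sigma'}}]}{1-z}=\E_\sigma\Big[\sum_{0\le i<N_{\sigma'}}z^i\Big]\longrightarrow\infty\qquad\text{as }z\uparrow1 .
\]
So we can fix $z\in(0,1)$ such that
\begin{equation}\label{eq:super}
 \E_\sigma[z^{N_{\sigma'}}]\le z\qquad\text{for all }\sigma\in S .
\end{equation}

\smallskip\noindent\emph{Step 2: conditioning on the crown.}
If the crown is finite, it is a block whose holes are the children of the exits. Let the \emph{outline} of~$t$ consist of this block and the types of its holes. There are countably many outlines.

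Fix an outline~$o$ of positive probability. The event that $t$ has outline~$o$ prescribes the labels of the block and, separately for each hole~$w$, the type of~$t_w$. These conditions concern disjoint sets of nodes. Hence, given~$o$, the subtrees at the holes are independent, and the subtree at a hole of type~$\kappa$ has distribution~$\Pr_\kappa$.

As $\tau$ is compositional, $o$ determines the type and the view of every node of the crown. In particular it determines $\tau(t)$ and all ties. For a given $\tau$-rule~$g$, it also determines the move of~$g$ at each exit. Finally, for each hole~$w$ it determines a $\tau$-rule $g^{o,w}$ with $g(t)_w=g^{o,w}(t_w)$, obtained from~$g$ by fixing the path to~$w$ and the views of the proper ancestors of~$w$.

\smallskip\noindent\emph{Step 3: induction.}
Let $A_n(g)$ be the event that all plays of $g(t)$ from the root have at most $n$ nodes. We show by induction on~$n$ that
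\[
 \Pr\nolimits_\sigma[A_n(g)]\le z\qquad\text{for all $\sigma\in S$ and all $\tau$-rules~$g$.}
\]
The event $A_0(g)$ is empty. For the step, fix $\sigma\in S$, a rule~$g$, and an outline~$o$ of positive probability whose root has type~$\sigma$. Let $w_1,\ldots,w_N$ be the children that $g$ picks at the $\sigma'$-ties of~$o$. They are distinct holes of type~$\sigma'$.

The path from the root to~$w_i$ consists of $\wedge$-nodes followed by one move of~$g$, so it is the beginning of a play. Therefore $t\in A_{n+1}(g)$ implies $t_{w_i}\in A_n(g^{o,w_i})$ for all~$i$. By Step~2 and the induction hypothesis, these $N$ events are independent given~$o$, and each has probability at most~$z$. Averaging over~$o$ and using~\eqref{eq:super}, we get
\[
 \Pr\nolimits_\sigma[A_{n+1}(g)]\le\E_\sigma[z^{N_{\sigma'}}]\le z .
\]

By K\H{o}nig's lemma, $g(t)$ wins from the root exactly if $t$ lies in the increasing union of the events $A_n(g)$. So every $\sigma\in S$ has the required property.
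\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:extract}}

\begin{restated}{Lemma~\ref{lem:extract}}
\stmtextract
\end{restated}

\begin{proof}
We may assume that $L(\A)\ne\emptyset$ and that every state occurs in some accepting run from~$q_I$. Then every $L_q$ is nonempty. Moreover, every tree in~$L_q$ is a subtree of a tree in $L(\A)$, so it has a strategy that wins from its root.

Consider a finite parity game between Builder and Selector. In a state~$q$, Builder picks a transition $(q,a,q_0,q_1)$. If $a$ is a $\top$-letter, Selector wins. Otherwise a direction $i\in\{0,1\}$ is picked, by Builder if $a$ is a $\wedge$-letter and by Selector if $a$ is a $\vee$-letter, and the game continues in~$q_i$. Builder wins an infinite play if its sequence of states satisfies the parity condition of~$\A$.

Suppose that Builder has a winning strategy from some state~$q$. Unfolding it against all choices of Selector labels a prefix-closed set of nodes with transitions. The minimal unlabelled nodes are the children that Builder does not pick at $\wedge$-nodes. Each of them has been given a state~$p$; attach there a tree from~$L_p$ with an accepting run. We obtain a tree~$t$ with a run from~$q$. This run is accepting, since every branch is a play won by Builder or ends in an attached run. So $t\in L_q$. On the other hand, every strategy on~$t$ has an infinite play from the root, obtained by following Builder's directions at the $\wedge$-nodes. This contradicts the first paragraph.

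Hence Selector has a positional strategy that wins from all states. It assigns a direction to each transition with a $\vee$-letter. Extend it arbitrarily to a map $d:\delta\to\{0,1\}$. Let $\rho$ be an accepting run on a tree~$t$. Along an infinite play of $d\circ\rho$ from any node, the transitions of~$\rho$ would form a play that follows Selector's strategy and is won by Builder. So there is no such play.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coins}}

\begin{restated}{Proposition~\ref{prop:coins}}
\stmtcoins
\end{restated}

\begin{proof}
For $s\in T_{\{0,1\}}$ let $\beta(s)=s(0^{2i})$, where $i$ is least with $s(0^{2i})\neq s(0^{2i+1})$. Let $\beta(s)=0$ if there is no such~$i$. Under every $\Pr_p$ this is a fair bit. Let $\lambda(s)$ be $\wedge$ if $\beta(s_0)=0$, let it be $\vee$ if $\beta(s_0)=1$ and $\beta(s_1)=0$, and let it be $\top$ otherwise. Then $\lambda$ has the distribution~\eqref{eq:game}.

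Define $\iota(d_1\cdots d_n)=0d_1\cdots0d_n$. The nodes $\iota(v)$, the nodes $\iota(v)0$ and the subtrees at the nodes $\iota(v)1$, for $v\in V$, partition~$V$. Put $\hat t(v)=\lambda(t_{\iota(v)1})$. Let $R^*$ consist of the pairs $(t,x)$ such that $x$ is~$0$ outside $\iota(V)$ and $(\hat t,x\circ\iota)\in\Rwin$. This relation is MSO-definable. The labels of~$\hat t$ are independent, so $\Pr_p[\dom R^*]=1$ by Proposition~\ref{prop:one}.

Let $F=L(\A)\subseteq R^*$, and write $\mathbf 0$ for the tree labelled~$0$ everywhere. Define
\[
 t'(v)=\big(t(\iota(v)),\ t(\iota(v)0),\ h^\A(t_{\iota(v)1},\mathbf 0),\ \hat t(v)\big).
\]
These labels are independent and identically distributed. Let $\Sigma'$ be the finite set of values that they take with positive probability, partitioned according to the last component. Let $F'$ be the set of pairs $(t',x\circ\iota)$ with $(t,x)\in F$ and $t'\in T_{\Sigma'}$. Then $F'$ is contained in the relation $\Rwin$ over~$\Sigma'$.

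The relation $F'$ is regular. A formula can guess the transitions of~$\A$ at the nodes $\iota(v)$ and $\iota(v)0$, check that they fit together from~$q_I$ and satisfy the parity condition, and check that the state at each $\iota(v)1$ lies in the third component of $t'(v)$.

The nodes $\iota(v)1$ form an antichain. So, by Proposition~\ref{prop:replace}, whenever $t'\in T_{\Sigma'}$ the map $x\mapsto x\circ\iota$ is a bijection from $F(t)$ to $F'(t')$. Theorem~\ref{thm:main}(a), applied to~$F'$, completes the proof.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:choice}}

\begin{restated}{Proposition~\ref{prop:choice}}
\stmtchoice
\end{restated}

\begin{proof}
Let $h$ be a compositional map with regular classes that recognises~$R$. Write $h(t,v)$ for its value on~$t$ with exactly the node~$v$ marked by~$1$, and $h(t,-)$ for its value with no node marked. Call $v$ a \emph{solution} if $h(t,v)\in h(R)$. The map
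\[
 \tau(t)=\big(h(t,-),\ h(t,\varepsilon),\ \{h(t,v)\mid v\in V\}\big)
\]
is compositional and has regular classes. Define sets of values by $K_\varepsilon=h(R)$ and
\[
 K_{v0}=\{q\mid h_{(t(v),0)}(q,h(t_{v1},-))\in K_v\},
\]
and symmetrically for $K_{v1}$. Then $vw$ is a solution if and only if $h(t_v,w)\in K_v$.

Call $(K_v,\tau(t_v))$ the \emph{status} of~$v$. It determines whether $v$ is a solution, and whether $v$ is \emph{promising}, i.e., has a solution in its subtree. Almost surely all subtrees have $\tau$-values of positive probability. For a promising status $(K,\sigma)$ with $\Pr[\tau=\sigma]>0$, let its \emph{distance} be the least~$n$ with
\[
 \Pr[\,h(t,w)\in K\text{ for some $w$ of depth }n\mid\tau(t)=\sigma\,]>0 .
\]
It is finite by countable additivity, and it is~$0$ exactly for the statuses of solutions. Give all other statuses distance~$\infty$.

If the root is promising, walk down from it as follows. Stop at a solution. Otherwise move to a child of minimal distance, preferring the left one. A promising node that is not a solution has a promising child, so almost surely the walk visits only nodes of finite distance.

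Condition on the status of the root and on the views of the nodes visited before the current node~$v$. This prescribes the labels of the proper ancestors of~$v$, and the $\tau$-values of~$t_v$ and of the subtrees that branch off the path. These conditions concern disjoint sets of nodes, so $t_v$ is distributed as a random tree conditioned on its $\tau$-value. Hence the statuses along the walk form a finite Markov chain.

From a status of distance $n>0$, there is a view of positive conditional probability under which a solution lies at depth $n-1$ below one of the children with positive probability. So the chain moves to a smaller distance with positive probability. It follows that the walk stops almost surely. The map from~$t$ to the node where the walk stops is MSO-definable, because there are finitely many statuses.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:clock}}

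\begin{restated}{Proposition~\ref{prop:clock}}
\stmtclock
\end{restated}

\begin{proof}
Say that a state~$q$ \emph{fits} $t\in T_\Sigma$ if the automaton has an accepting run on~$t$ from~$q$, with some output. Call $t$ \emph{$m$-fast} if, for every $q$ that fits~$t$, some such run sees colour~$2$ at a depth less than~$m$ on every branch. The $m$-fast trees form an increasing sequence of regular sets, which covers~$T_\Sigma$ by K\H{o}nig's lemma. So we can choose depths $0=n_0<n_1<\cdots$ with
\[
 2^{n_j}\cdot\Pr[\,t\text{ is not $(n_{j+1}-n_j)$-fast}\,]\le2^{-j}.
\]
Let $D$ consist of the nodes at these depths. It cuts every tree into finite blocks.

Call a run on one of these blocks \emph{safe} if the state at each hole fits the subtree there. Call it \emph{good} if, in addition, each hole has a proper ancestor of colour~$2$ within the block. Let $t\in\dom R$. Starting from~$q_I$, select on each block the least good run from the state in which the block is entered. If there is none, select the least safe run. A safe run exists because, inductively, the entry state fits the current subtree.

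By the Borel--Cantelli lemma, almost surely for all large~$j$ all subtrees at depth~$n_j$ are $(n_{j+1}-n_j)$-fast. In that case all but finitely many blocks receive a good run, so the selected run is accepting. Let $F$ map $t$ to the output of the selected run whenever this run is accepting. Then $F$ is an almost-sure uniformiser, and it is MSO-definable from~$D$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocks}}

\begin{restated}{Lemma~\ref{lem:blocks}}
\stmtblocks
\end{restated}

\begin{proof}
Choose a nonempty block~$P$ for which the set $\{\prof(B)\mid B\supseteq P\}$ has minimal size, and let $e=\prof(P)$. By minimality, this set does not change when $P$ is replaced by an extension. So every extension of~$P$ has a further extension of profile~$e$.

For a block~$X$ let $O(X)=\{\prof(B)\mid B[P]\subseteq X\}$. This set can only grow when $X$ is extended. Choose $U\supseteq P$ such that $O(U)$ has maximal size. Then $O(X)=O(U)$ for all $X\supseteq U$.

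Let $C\supseteq P$. The block $C[U]$ extends~$P$, so it has an extension of profile~$e$. This extension has the form $C[B_1,\ldots,B_m]$ with $B_i\supseteq U$. For each~$i$ we have $\prof(B_i)\in O(B_i[P])=O(U)$. So there is a block $B_i'$ with $\prof(B_i')=\prof(B_i)$ and $B_i'[P]\subseteq U$. The block $B=C[B_1',\ldots,B_m']$ extends~$C$, has profile~$e$, and satisfies $B[P]\subseteq C[U]$.
\qed
\end{proof}

\end{document}
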